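\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\Pq}{\mathbf P}
\newcommand{\Eq}{\mathbf E}
\newcommand{\Pw}{\mathbb P}
\newcommand{\Ew}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\title{Fisher--KPP equations on periodic trees:\\
outer radius, inner radius and volume of the invaded set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Fisher--KPP equation on the universal cover of a finite leafless graph, with arbitrary diffusion and reaction coefficients lifted from that graph. Such media generally admit no reduction to one space coordinate. For finitely supported data above the extinction threshold, we locate the farthest invaded vertex up to a bounded error in every such medium. Its logarithmic delay has coefficient $1/2$, $1$ or $3/2$, according to an explicit criterion. All three values occur on the $3$-regular tree with constant diffusion, and Bramson's value $3/2$ fails on an open set of coefficients. The largest invaded ball has its own speed and, outside an exceptional set of coefficients, the delay $3/2$. The number of invaded vertices is $e^{ht}t^{-p/2-2\gamma+o(1)}$, where $h$ and $p$ come from a finite matrix and $\gamma$ is a moment exponent for Brownian motion above a Brownian wall.
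\end{abstract}

\section{Introduction}

What is the shape of the region invaded by a Fisher--KPP population on a tree whose environment repeats in every direction? We determine three quantities that describe it: the distance to the farthest invaded vertex, the radius of the largest invaded ball, and the number of invaded vertices.

Let $\HH$ be a finite connected graph, with loops and multiple edges allowed. Assume that all degrees are at least two and that some degree is at least three. Let $\T$ be the universal covering tree of $\HH$. Give each edge of $\HH$ a positive conductance and each vertex $v$ a reaction $f_v$, and lift these to $\T$. We consider
\begin{equation}\label{eq:kpp}
 u_t=\Delta u+f(x,u),\qquad \Delta u(x)=\sum_{y\sim x}D_{xy}\,(u(y)-u(x)),\qquad u(0,\cdot)=u_0 .
\end{equation}
Throughout, $u_0:\T\to[0,1]$ is nonzero and finitely supported, and
\begin{equation}\label{eq:hyp}
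 f_v\in C^2([0,1]),\qquad f_v(0)=f_v(1)=0,\qquad 0<f_v(z)\le a_vz\ \text{ for }0<z<1,
\end{equation}
where $a_v=f_v'(0)$. Fix $C_2>0$ with $f_v(z)\ge a_vz-C_2z^2$ for all $v$ and $z$.

\subsection{The tree and coefficients}

Fix a root $o$ and let $|x|$ be the graph distance from $o$ to $x$. Put $L=\Delta+a(x)$, and let $\mu$ be the top of the spectrum of $L$ on $\ell^2(\T)$.

A \emph{letter} is a directed edge of $\HH$. We write $e\to e'$ if $e'$ starts where $e$ ends and is not the reverse of $e$. A \emph{word} is a sequence $w=e_1\cdots e_n$ with $e_i\to e_{i+1}$, and $|w|=n$. A geodesic of $\T$ is determined by its first vertex and its word. The directed graph of letters is strongly connected \cite{Terras}. A \emph{circuit} is a word of distinct letters with $e_n\to e_1$. There are finitely many circuits. By erasing loops, the letters of any word can be partitioned into circuits and a bounded number of remaining letters. We refer to this as \emph{loop erasure}.

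For a directed edge $e=(x,y)$ of $\T$, let $\T_e$ be the component containing $y$ after the edge is removed. Let $L_e$ be the restriction of $L$ to $\T_e$ with zero exterior values. For $E>\mu$ define
\begin{equation}\label{eq:ell}
 F_e(E)=D_e\,\langle\delta_y,(E-L_e)^{-1}\delta_y\rangle,\qquad \ell_e(E)=-\log F_e(E).
\end{equation}
These functions depend only on the letter of $e$, and they solve the finite algebraic system \eqref{eq:schur}. For a word $w$ and a circuit $\Gamma$, put
\[
 \ell_w=\ell_{e_1}+\dots+\ell_{e_n},\qquad g_\Gamma=\ell_\Gamma/|\Gamma|,\qquad g=\min_\Gamma g_\Gamma .
\]
The functions $g_\Gamma$ and $g$ are positive, increasing and strictly concave.

For $\theta\in(0,1)$ we study
\begin{gather*}
 R_+(t)=\max\{|x|:u(t,x)\ge\theta\},\qquad
 R_-(t)=\max\{r\in\mathbb N:u(t,x)\ge\theta\text{ whenever }|x|\le r\},\\
 V(t)=\#\{x:u(t,x)\ge\theta\}.
\end{gather*}

\subsection{Background and the questions addressed here}

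Bramson \cite{Bramson} proved that a homogeneous KPP front on the line is at $ct-\frac3{2\lambda}\log t+O(1)$, where $\lambda$ is its decay rate. The coefficient $3/2$ persists in periodic media on the line \cite{HNRR} and on the lattice $\mathbb Z$ \cite{BFRZ}. For periodic media in $\mathbb R^d$, the speeds are given by the formula of G\"artner and Freidlin \cite{GF}, and Shabani \cite{Shabani} obtained the coefficient $(d+2)/2$. In each of these results the coefficient depends only on the dimension.

On homogeneous trees, Hoffman and Holzer \cite{HH} found the extinction threshold and the speed. They also identified a transition in the growth rate of the total population, and considered spherically symmetric trees with periodic branching. \'Alvarez, Murillo-Arcila, Ponce and Pozo \cite{AMPP} proved the logarithmic delay for radial data. Hu \cite{Hu} treated reactions on a regular tree that are periodic in a Busemann coordinate or in the distance from a vertex or a geodesic, and found the coefficient $3/2$ in each case. The corresponding results in hyperbolic space are in \cite{MPT,GGQ,Hu2}. All these works use a symmetry that reduces the problem to one coordinate, or to two coordinates near a geodesic. Fan, Hu and Terlov \cite{FHT} obtained the speed on random metric trees that are spherically symmetric. For branching random walks on free products, the speed of the maximal displacement is determined in \cite{KKKS}.

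Universal covers of finite graphs are the standard notion of a periodic tree in spectral theory \cite{ABS}. On such a tree the exponentially many geodesics from $o$ meet the coefficients in different orders, and the level sets need not be close to balls. To our knowledge, neither the speeds nor the logarithmic corrections have been determined in this generality.

Our proofs view the passage of the front along one geodesic as a problem in a time-inhomogeneous medium, with distance in the role of time. The use of passage times goes back to \cite{GF}. Fang and Zeitouni \cite{FZ} and Mallein \cite{Mallein} showed that prescribed interfaces change the logarithmic correction of a branching random walk. Mallein and Mi\l o\'s \cite{MM1,MM2} showed that a random environment produces the exponent of a Brownian motion above a Brownian wall. Both mechanisms appear here in a fixed periodic medium, because the tree contains all the competing environments and the observable selects among them. The main work is to obtain estimates that are uniform over all words.

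\subsection{Main results}

\paragraph{Extinction threshold.}
The sign of $\mu$ decides whether invasion takes place.

\begin{theorem}\label{thm:threshold}
If $\mu\le0$, then $\|u(t,\cdot)\|_\infty\to0$. If $\mu>0$, then $u(t,x)\to1$ for every $x\in\T$.
\end{theorem}

In the remaining statements $\mu>0$. Error terms may depend on the equation, $u_0$ and $\theta$.

\paragraph{The outer radius.}
By Lemma~\ref{lem:kernel}, the maximum
\[
 \tau_+=\max_{E>\mu}\frac{g(E)}E
\]
is attained at a unique point $E_+$. The line of slope $\tau_+$ through the origin supports the graph of $g$ there, so the one-sided derivatives satisfy $g'(E_++)\le\tau_+\le g'(E_+-)$. Put $c_+=1/\tau_+$, $\lambda_+=\tau_+E_+$ and
\begin{equation}\label{eq:kappa}
 \kappa_+=\tfrac12+\tfrac12\ind_{\{g'(E_++)=\tau_+\}}+\tfrac12\ind_{\{g'(E_+-)=\tau_+\}} .
\end{equation}
Thus $\kappa_+=3/2$ exactly when $g$ is differentiable at $E_+$.

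\begin{theorem}\label{thm:outer}
For every periodic tree with $\mu>0$,
\[
 R_+(t)=c_+t-\frac{\kappa_+}{\lambda_+}\log t+O(1)\qquad\text{as }t\to\infty .
\]
\end{theorem}

\begin{theorem}\label{thm:example}
Each of the values $1/2$, $1$ and $3/2$ of $\kappa_+$ occurs on the $3$-regular tree with constant conductance and a periodic logistic reaction $a(x)u(1-u)$. For a suitable $3$-regular graph $\HH$, the set of coefficients with $\kappa_+=1/2$ has nonempty interior.
\end{theorem}

When $\kappa_+=1/2$, the proof of Theorem~\ref{thm:outer} reaches distance $R_+(t)-O(1)$ along a geodesic that follows one circuit and then another. The switch occurs at a distance proportional to $t$.

\paragraph{The inner radius.}
For a circuit $\Gamma$, let $\tau_\Gamma=\max_{E>\mu}g_\Gamma(E)/E$, attained at the unique point $E_\Gamma$. Put $\tau_-=\max_\Gamma\tau_\Gamma$ and $c_-=1/\tau_-$. Call $\Gamma$ \emph{slowest} if $\tau_\Gamma=\tau_-$.

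\begin{theorem}\label{thm:inner}
\begin{enumerate}
\item[\textup{(i)}] We have $R_-(t)/t\to c_-$.
\item[\textup{(ii)}] Suppose that all slowest circuits have the same value $E_\Gamma=E_-$, and put $\lambda_-=\tau_-E_-$. Then
\[
 R_-(t)=c_-t-\frac{3}{2\lambda_-}\log t+O(1)\qquad\text{as }t\to\infty .
\]
\end{enumerate}
\end{theorem}

If a constant $\alpha$ is added to all the rates $a_v$, the hypothesis of (ii) fails only for a locally finite set of $\alpha$; see Section~\ref{sec:generic}.

\paragraph{Volume and total population.}
For $E>\mu$, let $p(E)$ be the exponent $p>0$ for which the matrix $(e^{-p\ell_{e'}(E)}\ind_{\{e\to e'\}})$ has spectral radius one. By Lemma~\ref{lem:chain},
\[
 h=\min_{E>\mu}E\,p(E)
\]
is attained at a unique point $E_0$, and $p:=p(E_0)$ lies in $(0,2)$. Let $\xi$ be the right Perron vector of the matrix at $E_0$. Consider the stationary Markov chain $(e_k)$ with transition probabilities $e^{-p\ell_{e'}(E_0)}\ind_{\{e\to e'\}}\xi(e')/\xi(e)$. Write $\Ew$ for its expectation and put
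\[
 \psi(e)=\frac{\ell_e(E_0)}{E_0}-\ell_e'(E_0),\quad
 v_0^2=-\Ew\,\ell''_{e_1}(E_0),\quad
 v_1^2=\lim_{n\to\infty}\frac1n\operatorname{Var}\sum_{k\le n}\psi(e_k),\quad \beta=\frac{v_1}{v_0}.
\]
For independent standard Brownian motions $W$ and $W'$, define
\begin{equation}\label{eq:gamma}
 \mathcal A(T)=\Ew\big[\Pq(1+W+\beta W'>0\text{ on }[0,T]\mid W')^p\big],\qquad
 \gamma(p,\beta)=-\lim_{T\to\infty}\frac{\log\mathcal A(T)}{\log T}.
\end{equation}
The limit exists by Lemma~\ref{lem:wall}. Finally, let $\Lambda$ be the largest eigenvalue of $L$ on functions lifted from $\HH$.

\begin{theorem}\label{thm:volume}
For every periodic tree with $\mu>0$,
\begin{equation}\label{eq:volume}
 V(t)=e^{ht}\,t^{-p/2-2\gamma(p,\beta)+o(1)}\qquad\text{as }t\to\infty .
\end{equation}
If $p<1$, the total population $\sum_xu(t,x)$ also satisfies \eqref{eq:volume}. If $p>1$, then $\Lambda>h$, and $e^{-\Lambda t}\sum_xu(t,x)$ stays between two positive constants for $t\ge1$.
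\end{theorem}

The radial reactions of \cite{Hu} with period one or two are periodic in our sense. In that case all the $g_\Gamma$ coincide, $\kappa_+=3/2$, and Theorems~\ref{thm:outer} and~\ref{thm:inner} give the ball inclusions of \cite{Hu}. For longer periods the two settings are different.

\paragraph{Notation.}
The letters $c,C$ denote positive constants, and $A\asymp B$ means $cB\le A\le CB$. We use $\Pq,\Eq$ for passage times along a fixed word, and $\Pw,\Ew$ for random words.

\section{Comparison and passage kernel estimates}

The jump rates are bounded. Hence \eqref{eq:kpp} has a unique solution with values in $[0,1]$, and the comparison principle holds on $\T$ and on each $\T_e$; the proof of \cite[Lemma~2.1]{Hu} applies without change. We assume $\mu>0$ until Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:growth}
For each $\theta\in(0,1)$ there is $C$ such that $u(t,x)\ge\eta>0$ implies $u(t',x)\ge\theta$ for all $t'\ge t+C(1+|\log\eta|)$.
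\end{lemma}

\begin{proof}
Choose a finite connected set $\Omega$ that contains a lift of every vertex of $\HH$ and has principal Dirichlet eigenvalue $\mu_\Omega>0$. Let $\varphi$ be the positive eigenfunction with maximum one, extended by zero. Put $\delta=\min\{1,\mu_\Omega/(2C_2)\}$. For $0<\eps\le\delta$, the function $\eps\varphi$ is a stationary subsolution, strict on $\Omega$. Moreover, $\eps e^{\mu_\Omega t/2}\varphi$ is a subsolution as long as $\eps e^{\mu_\Omega t/2}\le\delta$.

The solution starting from $\delta\varphi$ increases to a stationary solution $P>0$. Let $\tilde\varphi$ be a translate of $\varphi$ by a deck transformation. If $\min_{\{\tilde\varphi>0\}}P/\tilde\varphi<\delta$, then $P$ touches a strict subsolution from above, which is impossible. Hence $P\ge\delta\tilde\varphi$ for every translate, and $\inf P>0$. Comparison with $z'=\min_vf_v(z)$ gives $P\equiv1$.

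Now let $u(t,x)\ge\eta$ and choose $\tilde\varphi$ with $\tilde\varphi(x)>0$. Then $u(t+1,\cdot)\ge e^{\Delta}u(t,\cdot)\ge c\eta\tilde\varphi$. The growing subsolution gives $u\ge\delta\tilde\varphi$ after a further time $C(1+|\log\eta|)$. Since $P\equiv1$, the claim follows.
\end{proof}

\subsection{The passage kernels}

For a geodesic $x_0,\dots,x_n$ with word $w=e_1\cdots e_n$, define
\[
 m_w(s)=D_{e_1}\,e^{sL_{e_1}}(x_n,x_1)\quad(s\ge0),\qquad
 q^E_w(s)=e^{-Es+\ell_w(E)}m_w(s).
\]
Both functions are extended by zero to $s<0$.

\begin{lemma}\label{lem:kernel}
Let $E>\mu$.
\begin{enumerate}
\item[\textup{(i)}] We have $m_w=m_{e_1}*\dots*m_{e_n}$. Each $q_e^E$ is a mixture of exponential densities with rates in $[E-\mu,E+\|L\|]$. Its mean is $\ell_e'(E)$ and its variance is $-\ell_e''(E)$.
\item[\textup{(ii)}] We have $\sum_we^{-2\ell_w(E)}<\infty$, $g_\Gamma(E)>0$, and $\ell_w(E)\ge c|w|-C$.
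\item[\textup{(iii)}] As $E\to\infty$, $\ell_e=\log E+O(1)$ and $\ell_e'\to0$. As $E\downarrow\mu$, $\ell_e$ has a finite limit and $\ell_e'\to\infty$.
\item[\textup{(iv)}] Each of $g(E)/E$ and $g_\Gamma(E)/E$ has a unique maximizer in $(\mu,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\T_{e_2}$, the function $v(s,\cdot)=e^{sL_{e_1}}\delta_{x_1}$ solves $v_s=L_{e_2}v+D_{e_2}v(s,x_1)\delta_{x_2}$ with zero initial value. Duhamel's formula and induction give the convolution identity. The rest of (i) follows from the spectral theorem for $L_e$, since $F_e$ is the Laplace transform of $m_e$.

Let $e=(x,y)$. By (i), the values of $D_e(E-L_e)^{-1}\delta_y$ on $\T_e$ are the numbers $e^{-\ell_w(E)}$, where $w$ runs over the words beginning with $e$. Summing over these words,
\begin{equation}\label{eq:N}
 N_e:=\sum_we^{-2\ell_w(E)}=D_e^2\|(E-L_e)^{-1}\delta_y\|_2^2=-D_eF_e'(E)<\infty .
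\end{equation}
Applying this to repetitions of a circuit gives $g_\Gamma>0$, and loop erasure completes (ii).

The limits as $E\to\infty$ follow from (i) and \eqref{eq:ell}. For the other limits we use the implicit function argument familiar from random walks on trees \cite{NW}. The resolvent equation at $y$ reads
\begin{equation}\label{eq:schur}
 F_e=\frac{D_e}{E-L(y,y)-\sum_{e\to e'}D_{e'}F_{e'}} .
\end{equation}
The denominator is positive and every letter has a predecessor. Hence each $F_e$ has a finite positive limit as $E\downarrow\mu$.

Suppose that $\ell_e'(\mu+)<\infty$ for one letter. By \eqref{eq:N} and strong connectivity, all the $N_e$ stay bounded. So the matrix $(F_e(\mu)^2\ind_{\{e\to e'\}})$ has spectral radius less than one. This matrix is similar to the Jacobian of the right side of \eqref{eq:schur}. Therefore \eqref{eq:schur} has a positive solution $F$ for some $E<\mu$. Orient all edges away from a fixed end of $\T$, and define $\phi>0$ by $\phi(y)=F_e\phi(x)$ for every oriented edge $e=(x,y)$. Then $L\phi=E\phi$. The inequality
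\[
 2|z(x)z(y)|\le z(x)^2\phi(y)/\phi(x)+z(y)^2\phi(x)/\phi(y)
\]
now gives $\langle z,Lz\rangle\le E\|z\|_2^2$ for finitely supported real $z$. This contradicts $E<\mu$ and proves (iii).

By (iii), the quotients in (iv) increase near $\mu$ and tend to zero at infinity. Strict concavity gives uniqueness.
\end{proof}

\subsection{Walks above a logarithmic boundary}

Call a probability density \emph{$K$-admissible} if it is either a mixture of exponential densities with rates in $[1/K,K]$, or bounded by $K$ and supported in $[0,K]$. The density of a variable \emph{on an event} means the density of its law restricted to that event. Estimates of the following type are classical for a fixed walk; see \cite{DSW} for increments with different laws. We need them uniformly over the class.

\begin{lemma}\label{lem:walk}
Let $\sigma_1,\sigma_2,\dots$ be independent with $K$-admissible densities, and let $X_j=\pm\sum_{i\le j}(\sigma_i-\Eq\sigma_i)$ with a fixed sign. Let $A,H,\eps>0$. The constants below depend only on $K,A,H,\eps$, and the lower bounds hold for all sufficiently large $n$.
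\begin{enumerate}
\item[\textup{(i)}] The density of $X_n$ is at most $Cn^{-1/2}$. For $|z|\le H\sqrt n$, its density at $z$ on the event $\{\max_{j\le n}|X_j-jz/n|\le\eps\sqrt n\}$ is at least $cn^{-1/2}$.
\item[\textup{(ii)}] For $y\ge0$, $\Pq(X_j\ge-y-A\log(1+j)\text{ for }j\le n)\le C(1+y)n^{-1/2}$.
\item[\textup{(iii)}] There are $y_0=y_0(K,A)$ and $H'>H$ such that, for $\iota\in\{0,1\}$,
\[
 \Pq\Big(X_j\ge A\log(1+j)-y_0-\frac{\iota}{K}\min\{j,\sqrt n\}\text{ for }j\le n,\ \ H\le\frac{X_n}{\sqrt n}\le H'\Big)\ge c\,n^{-(1-\iota)/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The increments have bounded densities and uniform exponential tails. Their characteristic functions are therefore bounded by $\exp(-c\min\{\zeta^2,1\})$ and have bounded $L^2$ norms. Fourier inversion gives the local limit theorem for densities, uniformly over the class \cite[Chapter~VII]{Petrov}. This implies the upper bound.

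For the lower bound, cut $[0,n]$ into $M$ nearly equal blocks, where $M\ge H^2$ is large. At each cut point $j$ require $|X_j-jz/n|\le\sqrt{n/M}$. The displacement over each block is then at most $4\sqrt{n/M}$. It has density at least $c_0(n/M)^{-1/2}$, with $c_0$ independent of $M$. Discard the paths that move more than $\eps\sqrt n/2$ from the initial value during the first half of the block, or from the final value during the second half. By Kolmogorov's inequality on one half and the density bound on the other, they contribute at most $C(\eps^2M)^{-1}(n/M)^{-1/2}$. For large $M$, half of the density remains and the remaining paths stay in the tube. Integration over the $M-1$ intermediate values proves (i).

(ii) Put $Z_j=y+X_j+A\log(1+j)$, and let $T$ be the first index with $Z_T<0$. For each increment $\zeta$ of $X$ and each $r\ge0$, admissibility gives $\Eq[-\zeta-r;-\zeta>r]\le K\Pq(-\zeta>r)$. Hence $\Eq[-Z_T;T\le n]\le K$. By optional stopping,
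\[
 \Eq[Z_n;T>n]\le y+K+A\sum_{j\le n}j^{-1}\Pq(T\ge j).
\]
Both $\ind_{\{T>n\}}$ and $(X_n)_+$ are increasing functions of the increments, and $Z_n\ge(X_n)_+$ on $\{T>n\}$. By Harris's inequality, the left side is at least $c\sqrt n\,\Pq(T>n)$. Using $\Pq(T\ge j)\le1$ gives $\Pq(T>n)\le C(1+y+\log n)/\sqrt n$. Inserting this bound into the sum gives (ii).

(iii) First let $\iota=0$. Put $Z_j=y_0+X_j-A\log(1+j)$ and define $T$ as before. By (ii), $\Pq(T\ge j)\le\min\{1,C(1+y_0)/\sqrt j\}$. Hence, for large $y_0$,
\[
 \Eq[Z_n;T>n]\ge y_0-A\sum_jj^{-1}\Pq(T\ge j)\ge y_0-C\log(2+y_0)\ge1 .
\]
Also $\Eq(y_0+X_{T\wedge n})^2\le y_0^2+C\Eq(T\wedge n)\le C\sqrt n$. Cauchy--Schwarz gives $\Pq(T>n)\ge c/\sqrt n$, and Harris's inequality gives $\Pq(T>n,X_n\ge H\sqrt n)\ge c/\sqrt n$. The second moment bound gives $\Pq(T>n,X_n>H'\sqrt n)\le C/(H'^2\sqrt n)$. It remains to choose $H'$ large.

Now let $\iota=1$. For large $y_0$ and $n$, the boundary in (iii) lies below $-y_0/2-\min\{j,\sqrt n\}/(2K)$. Consider the increasing events
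\[
 \{X_j\ge-\tfrac{y_0}2-\tfrac{j}{2K}\text{ for }j\le n\},\qquad
 \{X_j\ge-\tfrac{\sqrt n}{2K}\text{ for }j\le n\},\qquad\{X_n\ge H\sqrt n\}.
\]
Each has probability at least $c$: the first by the exponential Chebyshev inequality, and the others by (i). Harris's inequality and the bound $\Pq(X_n>H'\sqrt n)\le C/H'^2$ complete the proof.
\end{proof}

\begin{lemma}\label{lem:ld}
For each compact $J\subset(0,\infty)$ there is a compact $J'\subset(\mu,\infty)$ such that, for all sufficiently long words $w$ and all $s\in|w|J$,
\[
 m_w(s)\ge c\,|w|^{-1/2}\min_{E\in J'}e^{Es-\ell_w(E)} .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kernel}(iii), the equation $\ell_w'(E)=s$ has a solution in a fixed compact set $J'$. The density $q_w^E$ then has mean $s$, so $q_w^E(s)\ge c|w|^{-1/2}$ by Lemma~\ref{lem:walk}(i).
\end{proof}

\section{Subsolutions and moving boundaries}

In this section we fix $E>E'>\mu$.

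\subsection{Comparison along a geodesic}

The first lemma is a first-crossing decomposition, as in \cite{Bramson,Hu}.

\begin{lemma}\label{lem:upper}
Let $x_0,\dots,x_n$ be a geodesic with word $e_1\cdots e_n$, and suppose that $u_0=0$ on $\T_{e_1}$. Put $B_k=\ell_{e_1\cdots e_k}(E)/E$. Let $\sigma_k$ be independent with densities $q^E_{e_k}$, and put $t_k=t-\sigma_{k+1}-\dots-\sigma_n$. For $t\ge0$, $b_0=0$ and arbitrary $b_1,\dots,b_{n-1}$,
\begin{equation}\label{eq:crossing}
 u(t,x_n)\le\sum_{k=0}^{n-1}\Eq\big[e^{E(t-t_k-B_n+B_k)};\ t_k\ge b_k,\ t_j<b_j\text{ for }k<j<n\big].
\end{equation}
In particular, $u(t,x_n)\le e^{E(t-B_n)}$.
\end{lemma}

\begin{proof}
Let $U_k(t)=u(t,x_k)$, extended by zero to $t<0$. Comparison with the linear equation on $\T_{e_k}$ gives
\[
 U_k(t)\le(m_{e_k}*U_{k-1})(t)=\Eq\big[e^{E(\sigma_k-B_k+B_{k-1})}U_{k-1}(t-\sigma_k)\big].
\]
Iterate from $k=n$ downwards. Stop at the first $k<n$ with $t_k\ge b_k$, and use $U_k\le1$ there. If there is no such $k$, then $U_0(t_0)=0$. For the last assertion, take $b_k=\infty$ for $k\ge1$.
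\end{proof}

For lower bounds we absorb the nonlinearity into a small damping term, as in \cite{Hu}. We allow the passage kernels to be replaced by smaller ones. A \emph{block decomposition} consists of a geodesic cut into words $w_1,\dots,w_N$ with end vertices $x_0,\dots,x_N$, numbers $B_0=0,B_1,\dots,B_N$, and probability densities $q_j$ such that
\begin{equation}\label{eq:minor}
 m_{w_j}(s)\ge e^{E(s-B_j+B_{j-1})}q_j(s)\qquad\text{for all }s .
\end{equation}
A single letter $e$ is always a valid block, with $q_j=q_e^E$ and $B_j-B_{j-1}=\ell_e(E)/E$. Let $S_0$ be uniform on $[0,1]$, let $\sigma_j$ have density $q_j$, and take these variables independent. Put $S_j=S_0+\sigma_1+\dots+\sigma_j$.

\begin{lemma}\label{lem:lower}
Given a block decomposition, numbers $b_j$, numbers $\eta_j\in(0,1]$ and $\alpha>0$, let $\rho_j$ be the density of $S_j$ under the measure
\[
 \exp\Big(-\sum_{i\le j}\eta_i\sigma_i\Big)\ind_{\{S_i\le b_i\text{ for }1\le i\le j\}}\,\Pq .
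\]
Put $G_j(t)=\alpha e^{E(t-B_j)}\rho_j(t)$. There is $c_*>0$, depending only on the equation and $E'$, with the following property. Suppose that $u(t_*+t,x_0)\ge G_0(t)$ for $t\ge0$, and that
\begin{equation}\label{eq:small}
 G_{j-1}(t)\le c_*\eta_je^{-E'(b_j-t)}\qquad\text{for }t\le b_j\text{ and }1\le j\le N .
\end{equation}
Then $u(t_*+t,x_N)\ge G_N(t)$ for $t\ge0$.
\end{lemma}

\begin{proof}
Assume that $u(t_*+\cdot,x_{j-1})\ge G_{j-1}$, and let $e=(x_{j-1},y)$ be the first edge of $w_j$. On $\T_e$ put
\[
 v(t)=D_e\int_0^te^{(t-s)(L_e-\eta_j)}\delta_y\,G_{j-1}(s)\dd s .
\]
Since $\|e^{sL_e}\|_{\ell^2\to\ell^2}\le e^{\mu s}$, \eqref{eq:small} gives $\|v(t)\|_\infty\le D_ec_*\eta_j/(E'-\mu)$ for $t\le b_j$. For small $c_*$ we thus have $v\le1$ and $C_2v\le\eta_j$, so $(a-\eta_j)v\le f(x,v)$. Hence $v$ is a subsolution on $\T_e$ up to time $b_j$, with boundary value $G_{j-1}$. For $t\le b_j$, comparison and \eqref{eq:minor} give
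\[
 u(t_*+t,x_j)\ge\int m_{w_j}(s)e^{-\eta_js}G_{j-1}(t-s)\dd s\ge G_j(t).
\]
For $t>b_j$ we have $G_j(t)=0$. The lemma follows by induction. Note also that $\rho_j\le1$ for all $j$.
\end{proof}

\subsection{Arrival times up to a bounded error}

\begin{proposition}\label{prop:upper}
Consider a geodesic as in Lemma~\ref{lem:upper} and numbers $\tau,K>0$. Suppose that every subword $w$ satisfies $Q(w):=\ell_w(E)/E-\tau|w|\ge-K$. Consider the following two conditions, each imposed on all subwords:
\[
 \textup{(a)}\ \ \tau|w|-\ell_w'(E)\le K(1+Q(w)_+),\qquad
 \textup{(b)}\ \ \ell_w'(E)-\tau|w|\le K(1+Q(w)_+).
\]
Suppose that $\nu\in\{0,1,2\}$ of them hold, and put $\kappa=(1+\nu)/2$. Then
\[
 u(t,x_n)\le C(1+y)e^{-Ey}\qquad\text{whenever }t=\tau n+\tfrac\kappa E\log n-y\ge0\text{ and }y\ge0 .
\]
The constant $C$ depends only on the equation, $E$, $\tau$ and $K$.
\end{proposition}

\begin{proof}
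Bounded $n$ are covered by the last assertion of Lemma~\ref{lem:upper}. For large $n$, use \eqref{eq:crossing} with
\[
 b_k=\tau k+\tfrac4E\log(1+\min\{k,n-k\})+\tfrac\kappa E\ind_{\{k>n/2\}}\log n .
\]
With $Q_k=Q(e_{k+1}\cdots e_n)$, the weight in the $k$th term equals
\[
 e^{-Ey}\,e^{-EQ_k}\,e^{-E(t_k-b_k)}\,(1+\min\{k,n-k\})^{-4}\,n^{\kappa\ind_{\{k\le n/2\}}} .
\]
The terms with $k>n/4$ therefore sum to at most $Ce^{-Ey}$.

Let $k\le n/4$. On the event in the $k$th term,
\begin{align*}
 \sigma_{k+1}+\dots+\sigma_j&<\tau(j-k)+\tfrac4E\log(1+j-k)&&\text{for }k<j\le n/2,\\
 \sigma_{j+1}+\dots+\sigma_n&>\tau(n-j)-y-\tfrac4E\log(1+n-j)&&\text{for }3n/4\le j<n .
\end{align*}
Every subword $w$ of $e_{k+1}\cdots e_n$ has $Q(w)\le Q_k+2K$. By Lemma~\ref{lem:walk}(ii), the first line has probability at most $C(1+|Q_k|)/\sqrt n$ if (a) holds. The second has probability at most $C(1+y+|Q_k|)/\sqrt n$ if (b) holds. The two lines involve disjoint sets of variables, and neither involves $\sigma_i$ with $n/2<i\le3n/4$. Given all the other variables, $t_k$ thus has density at most $C/\sqrt n$. So the conditional expectation of $e^{-E(t_k-b_k)}\ind_{\{t_k\ge b_k\}}$ is at most $C/\sqrt n$.

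The $k$th term is consequently at most
\[
 C(1+y)e^{-Ey}(1+k)^{-4}(1+|Q_k|)^2e^{-EQ_k}.
\]
Since $Q_k\ge-K$, summation over $k$ gives the result.
\end{proof}

\begin{proposition}\label{prop:lower}
Consider a block decomposition with $|x_0|\le K$, $|B_j-B_{j-1}|\le K$ and $K$-admissible densities $q_j$. Put $\Psi_j=B_j-\sum_{i\le j}\Eq\sigma_i$, and suppose that $|\Psi_N|\le K\sqrt N$. Let $\iota_0,\iota_1\in\{0,1\}$ and assume the following.
\begin{enumerate}
\item[\textup{(a)}] For $j\le N/2$, we have $|\Psi_j|\le K$ if $\iota_0=0$, and $\Psi_j\ge\min\{j,\sqrt N\}/K-K$ if $\iota_0=1$.
\item[\textup{(b)}] For $j>N/2$, we have $|\Psi_j-\Psi_N|\le K$ if $\iota_1=0$, and $\Psi_j-\Psi_N\ge\min\{N-j,\sqrt N\}/K-K$ if $\iota_1=1$.
\end{enumerate}
Put $\kappa=(3-\iota_0-\iota_1)/2$. If $N$ is large, then $u(t,x_N)\ge\theta$ for all $t\ge B_N+\frac\kappa E\log N+C$. The constant $C$ and the threshold for $N$ depend only on the equation, $u_0$, $\theta$, $E$ and $K$.
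\end{proposition}

\begin{proof}
Write $j^*=1+\min\{j,N-j\}$ and take $\eta_j=(j^*)^{-2}$. Replace $q_j$ by the probability density proportional to $e^{-\eta_js}q_j(s)$. The product of the normalizing constants lies in $[c,1]$, and the $j$th mean changes by $O(\eta_j)$. After increasing $K$, the new densities satisfy all the assumptions on $q_j$ and $\Psi_j$. Up to a factor in $[c,1]$, the function $\rho_j$ is now the density of $S_j$ on the event $\{S_i\le b_i\text{ for }i\le j\}$.

Let $y_0$ be given by Lemma~\ref{lem:walk}(iii) with $A=6/E$. Put $y_1=y_0+K+1$ and
\[
 b_j=B_j+y_1-\tfrac6E\log j^*+\tfrac\kappa E\ind_{\{j>N/2\}}\log N .
\]
Let $X_j=\sum_{i\le j}(\Eq\sigma_i-\sigma_i)$, so that $S_j=S_0+B_j-\Psi_j-X_j$.

\medskip\noindent\textbf{Step 1: Verification of \eqref{eq:small}.}
The function $G_j$ vanishes for $t>b_j$. For $z=b_j-t\ge0$,
\[
 G_j(t)\le C\alpha\,(j^*)^{-6}N^{\kappa\ind_{\{j>N/2\}}}e^{-Ez}\rho_j(t).
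\]
For $j\le7N/8$ we use $\rho_j\le1$. For $j>7N/8$ we claim that $\rho_j(t)\le C(1+z)N^{-\kappa}$.

If $\iota_0=0$, the constraints imply $X_i\ge-y_1-K$ for $i\le N/4$. If $\iota_1=0$, the constraints and $S_j=t$ imply, for $5N/8\le i<j$,
\[
 \sigma_{i+1}+\dots+\sigma_j\ge b_j-b_i-z\ge B_j-B_i-z,\qquad\text{so}\qquad X_i-X_j\ge-z-2K .
\]
By Lemma~\ref{lem:walk}(ii), these events have probabilities at most $C/\sqrt N$ and $C(1+z)/\sqrt N$. The increments with $N/4<i\le N/2$ contribute a density bounded by $C/\sqrt N$. The claim follows by independence.

Thus $G_j(t)\le C\alpha(j^*)^{-4}e^{-E'(b_j-t)}$ for all $j$. We have $b_{j+1}-b_j\le C$, except at $j=\lfloor N/2\rfloor$, where the jump costs a factor of at most $CN^{3/2}$. Hence \eqref{eq:small} holds for a small $\alpha$ independent of $N$. By Lemma~\ref{lem:growth}, we can choose $t_*$ with $u(t_*+t,x_0)\ge1/2\ge G_0(t)$ for $t\ge0$.

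\medskip\noindent\textbf{Step 2: The terminal density.}
Put $t=B_N+\frac\kappa E\log N$ and $n=\lfloor N/3\rfloor$, and condition on $S_0$. On $\{S_N=t\}$ we have $X_N=S_0-\Psi_N-\frac\kappa E\log N=O(\sqrt N)$. With $\widehat X_i=X_{N-i}-X_N$,
\[
 b_j-S_j=\begin{cases}
 y_1-S_0+\Psi_j+X_j-\frac6E\log j^*,&j\le N/2,\\
 y_1+\Psi_j-\Psi_N+\widehat X_{N-j}-\frac6E\log j^*,&j>N/2 .
 \end{cases}
\]
Impose the event of Lemma~\ref{lem:walk}(iii) on the first $n$ steps of $X$, with $\iota=\iota_0$, and on the first $n$ steps of $\widehat X$, with $\iota=\iota_1$. This ensures the constraints for $j\le n$ and for $j\ge N-n$.

On the middle part, $X$ has to join two values that are at least $H\sqrt n-C\sqrt N$ and differ by $O(\sqrt N)$. We have $\Psi_j\ge-C\sqrt N$ for all $j$, and here $C$ is independent of $H$. If $H$ is large, every path in the tube of Lemma~\ref{lem:walk}(i) with $\eps=1$ satisfies the remaining constraints. Therefore
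\[
 \rho_N(t)\ge cN^{-(1-\iota_0)/2}N^{-1/2}N^{-(1-\iota_1)/2}=cN^{-\kappa}.
\]
Lemma~\ref{lem:lower} gives $u(t_*+t,x_N)\ge c\alpha$, and Lemma~\ref{lem:growth} completes the proof.
\end{proof}

\section{Random words}

\begin{lemma}\label{lem:chain}
The exponent $p(E)$ is well defined and lies in $(0,2)$. The function $Ep(E)$ has a unique minimizer $E_0$, and $\Ew\psi(e_1)=0$. Put $B(w)=\ell_w(E_0)/E_0$, and let $\Pw(w)$ be the probability that the stationary chain begins with $w$. Then
\begin{equation}\label{eq:gibbs}
 \Pw(w)\asymp e^{-hB(w)},\qquad \sup_b\sum_{w:\,B(w)\in[b,b+1]}\Pw(w)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kernel}(ii), the spectral radius is strictly decreasing in $p$ and is less than one at $p=2$. It exceeds one at $p=0$, because some vertex has degree at least three. So $p(E)\in(0,2)$, and $p(E)$ is analytic by the implicit function theorem.

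Let $\langle\cdot\rangle$ denote the average under the stationary law of the chain built at $(E,p(E))$. Differentiating the Perron eigenvalue gives
\[
 (Ep(E))'=p(E)\big(1-E\langle\ell'\rangle/\langle\ell\rangle\big).
\]
By Lemma~\ref{lem:kernel}(iii), this is negative near $\mu$, and $Ep(E)\asymp E/\log E$ at infinity. Hence a minimizer $E_0$ exists, and it satisfies $\Ew\psi(e_1)=0$.

The chain at $E_0$ has entropy $p\,\bar\ell(E_0)$, where $\bar\ell(E)=\Ew\ell_{e_1}(E)$. The variational principle for the spectral radius gives $p(E)\bar\ell(E)\ge p\,\bar\ell(E_0)$. Since $\Ew\psi(e_1)=0$ and $\bar\ell$ is strictly concave, $\bar\ell(E)/E$ has a strict global maximum at $E_0$. So $Ep(E)>h$ for $E\ne E_0$.

The first relation in \eqref{eq:gibbs} follows from the transition probabilities. The second holds because, by Lemma~\ref{lem:kernel}(ii), only boundedly many prefixes of an infinite word have $B\in[b,b+1]$.
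\end{proof}

The exponent in \eqref{eq:gamma} is a moment version of the quenched exponent of \cite{MM1}. We prove the two estimates that we need. Let $\omega=(e_k)$ be the stationary chain or its time reversal. Given $\omega$, let $\sigma_k$ be independent with densities $q_{e_k}^{E_0}$. With a fixed sign, put
\[
 Z_k=\pm\sum_{i\le k}\big(\ell_{e_i}(E_0)/E_0-\sigma_i\big).
\]

\begin{lemma}\label{lem:wall}
The limit $\gamma=\gamma(p,\beta)$ in \eqref{eq:gamma} exists and is finite. For $0<\eps<1/10$, as $m\to\infty$,
\begin{align}
 \Ew\big[\Pq(Z_k\ge-m^\eps\text{ for }k\le m)^p\big]&\le m^{-(1-2\eps)\gamma+o(1)},\label{eq:wall-up}\\
 \Ew\big[\Pq(k^{1/2-\eps}-m^\eps\le Z_k\le m^{1/2+\eps}\text{ for }k\le m)^p\big]&\ge m^{-\gamma-o(1)}.\label{eq:wall-low}
\end{align}
\end{lemma}

\begin{proof}
Apply the FKG inequality for Brownian motion \cite{Barbato}, first to $W$ and then to $W'$. It shows that the additional requirements $W(T)\ge\sqrt T$ and $W'(T)\ge0$ reduce $\mathcal A(T)$ by at most a constant factor. Independence of increments and scaling then give
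\[
 \mathcal A(TT')\ge\mathcal A(T+TT')\ge c\,\mathcal A(T)\mathcal A(T').
\]
Subadditivity gives the limit.

We now couple $Z$ with $\widetilde Z=v_0(W+\beta W')$. The sum $\pm\sum_{i\le k}\psi(e_i)$ is a martingale with bounded increments plus a bounded term. If $v_1=0$ it is bounded. Otherwise embed the martingale in $v_1W'$ by Skorokhod's method \cite[Appendix~I]{HallHeyde}. Given $\omega$, embed the independent centred variables $\pm(\ell'_{e_i}(E_0)-\sigma_i)$ in $v_0W$, where $W$ is independent of $(\omega,W')$.

In both embeddings, the conditional means of the time increments are functions of the chain with stationary mean one. By Burkholder's inequality, the $k$th embedding time differs from $k$ by $O(\sqrt k)$ in every $L^r$. Hence, outside an event whose probability is smaller than any power of $m$,
\[
 |Z_k-\widetilde Z(s)|\le k^{1/3}+m^\eps/2,\qquad|\widetilde Z(s)|\le m^{1/2+\eps}/2
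 \qquad\text{for }k\le m,\ s\ge0,\ |s-k|\le1 .
\]
The $p$th moment of the conditional probability of the exceptional event is also smaller than any power of $m$.

Put $\phi(s)=2((1+s)^{1/2-\eps}-1)$. Outside the exceptional event, the event in \eqref{eq:wall-up} implies $\widetilde Z+\phi>-3m^\eps$ on $[0,m]$. The event in \eqref{eq:wall-low} is implied there by $\widetilde Z-\phi>-v_0$ on $[0,m]$.

Since $\int_0^\infty\phi'^2<\infty$, the Cameron--Martin formula and H\"older's inequality have the following consequence for each $r>1$. Shifting $W$ by $\pm\phi/v_0$ changes a conditional probability $P$ into a number between $c_rP^r$ and $C_rP^{1/r}$. By Jensen's inequality and scaling, up to negligible terms, the left side of \eqref{eq:wall-up} is at most $C_r\mathcal A(cm^{1-2\eps})^{1/r}$. Likewise the left side of \eqref{eq:wall-low} is at least $c_r\mathcal A(m)^r$. Letting $r\downarrow1$ proves both bounds.
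\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

For upper bounds on $u$, we start the geodesic to $x$ at its last vertex in a fixed ball about $o$ that contains the support of $u_0$. Lemma~\ref{lem:upper} then applies, and lengths change by a constant.

\subsection{Extinction and persistence}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
If $\mu>0$, apply Lemma~\ref{lem:growth}; note that $u>0$ for $t>0$. Let $\mu\le0$. An $\ell^2$ eigenfunction of $L$ with eigenvalue $\mu$ would be unique up to a scalar and of one sign. It would thus be invariant under the infinite deck group, which is impossible. The spectral theorem gives $\|u(t,\cdot)\|_\infty\le\|e^{tL}u_0\|_2\to0$.
\end{proof}

\subsection{The outer radius}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Take $E=E_+$ and $\tau=\tau_+$. Every circuit has $Q(\Gamma)\ge0$. Call $\Gamma$ \emph{tight} if $Q(\Gamma)=0$. Among the tight circuits, let $\Gamma_1$ minimize and $\Gamma_2$ maximize $g_\Gamma'(E)$. Then
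\[
 \psi_1:=\tau-g'_{\Gamma_1}(E)=\tau-g'(E+)\ge0,\qquad
 \psi_2:=\tau-g'_{\Gamma_2}(E)=\tau-g'(E-)\le0 .
\]

\emph{Upper bound.}
Loop erasure gives $Q(w)\ge cN(w)-C$, where $N(w)$ is the number of erased circuits that are not tight. If $\psi_1=0$, every tight circuit has $\tau|\Gamma|-\ell_\Gamma'(E)\le0$. So condition (a) of Proposition~\ref{prop:upper} holds for all words, with one constant $K$. In the same way, (b) holds if $\psi_2=0$. By \eqref{eq:kappa}, that proposition gives $u(t,x)<\theta$ whenever $|x|=n$ and $t\le\tau n+\frac{\kappa_+}E\log n-C$.

\emph{Lower bound.}
Take a geodesic of length $n$ from $o$ that follows $\Gamma_1$ up to distance $n_1$ and then follows $\Gamma_2$. By strong connectivity, this is possible apart from boundedly many letters at the start and at the switch. Use single letters as blocks. Then
\[
 B_n=\tau n+O(1),\qquad \Psi_j=\psi_1\min\{j,n_1\}+\psi_2(j-n_1)_++O(1).
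\]
Choose $n_1$ as follows.
\begin{center}
\begin{tabular}{llcc}
\hline
Case & Choice of $n_1$ & $\iota_0$ & $\iota_1$\\
\hline
$\psi_1=0=\psi_2$ & $n_1=0$ & $0$ & $0$\\
$\psi_1>0=\psi_2$ & $n_1=\lfloor\sqrt n\rfloor$ & $1$ & $0$\\
$\psi_1=0>\psi_2$ & $n_1=n-\lfloor\sqrt n\rfloor$ & $0$ & $1$\\
$\psi_1>0>\psi_2$ & $n_1\psi_1+(n-n_1)\psi_2=O(1)$ & $1$ & $1$\\
\hline
\end{tabular}
\end{center}
In each case Proposition~\ref{prop:lower} applies, and $(3-\iota_0-\iota_1)/2=\kappa_+$. So for every large $n$ there is a vertex $x$ with $|x|=n$ and $u(t,x)\ge\theta$ for all $t\ge\tau n+\frac{\kappa_+}E\log n+C$. Inverting the relation between $t$ and $n$ proves the theorem.
\end{proof}

\subsection{The inner radius}

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
Put $\tau=\tau_-$. Consider a ray that eventually repeats a slowest circuit $\Gamma$, and take $E=E_\Gamma$. Since $g_\Gamma(E)/E=g_\Gamma'(E)=\tau$, both conditions of Proposition~\ref{prop:upper} hold along this ray. This gives the upper bounds for $R_-$ in (i) and (ii).

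\medskip\noindent\textbf{Step 1: The speed.}
Let $\tau'>\tau$. By loop erasure, $\ell_w(E)\le E\tau|w|+C$ for all words, locally uniformly in $E$. For large $M$, Lemma~\ref{lem:ld} thus gives $m_w(s)\ge e^{cM}$ whenever $|w|=M$ and $|s-\tau'M|\le1/2$. Fix $E>\mu$. For large $M$, \eqref{eq:minor} holds for every word of length $M$, with $B_j-B_{j-1}=\tau'M$ and $q_j$ uniform on this interval. Cut the geodesic to $x$ into such blocks and fewer than $M$ single letters. Then $\Psi_j$ is bounded, and Proposition~\ref{prop:lower} gives $u(t,x)\ge\theta$ for $t\ge\tau'|x|+C\log(2+|x|)$. This proves (i).

\medskip\noindent\textbf{Step 2: Two potentials.}
Assume the hypothesis of (ii), and take $E=E_-$. Every circuit has $\tau-g_\Gamma(E)/E\ge0$, with equality exactly for the slowest ones. Call a transition $e\to e'$ \emph{slow} if it occurs in a slowest circuit, read cyclically.

For small $r_0>0$, the weights $\tau-\ell_{e'}(E)/E-r_0\ind_{\{e\to e'\text{ not slow}\}}$ have nonnegative sum on every circuit. Shortest path distances for these weights give a function $\phi$ on letters such that
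\[
 r(e,e'):=\tau-\ell_{e'}(E)/E+\phi(e)-\phi(e')\ge r_0\ind_{\{e\to e'\text{ not slow}\}} .
\]
This is the usual sub-action of ergodic optimization \cite{Jenkinson}. Summing over a slowest circuit shows that $r=0$ on slow transitions. Hence every circuit made of slow transitions is slowest, and has $g_\Gamma'(E)=\tau$. Every slow transition lies on such a circuit. So there is a function $\chi$ on letters such that
\[
 r'(e,e'):=\tau-\ell'_{e'}(E)+\chi(e)-\chi(e')
\]
vanishes on slow transitions. In particular, $|r'|\le Cr$.

\medskip\noindent\textbf{Step 3: Centred minorants.}
Let $w$ be a word of length $M$, preceded by the letter $e$ and ending with $e'$. Let $R$ be the sum of $r$ over these $M$ transitions. Put
\[
 b=\tau M+\phi(e)-\phi(e'),\qquad b'=\tau M+\chi(e)-\chi(e').
\]
Then
\[
 m_w(s)=e^{E(s-b)}e^{ER}q_w^E(s),\qquad|b'-\ell_w'(E)|\le CR .
\]
We claim that one large $M$ has the following property for all such words. If $R>0$, there is a bounded, compactly supported density $q$ with mean $b'$ and $m_w(s)\ge e^{E(s-b)}q(s)$. Note that $R>0$ implies $R\ge r_0$.

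Choose $A$ so that the standard Gaussian law gives mass more than $e^{-Er_0}$ to $[-A,2A]$. The Gaussian mean conditioned on this interval is positive. Condition $q_w^E$ on the standardized variable lying in $[-A,2A]$, or in $[-2A,A]$. By the uniform local limit theorem, for large $M$ both conditional densities are at most $e^{Er_0}q_w^E$. Their means lie on opposite sides of $\ell_w'(E)$, at distance at least $c\sqrt M$. Hence there is $\delta>0$, independent of $M$, such that a convex combination of the two has mean $b'$ whenever $r_0\le R\le\delta\sqrt M$.

Now let $R>\delta\sqrt M$. Loop erasure of $w$ produces at least $cR-C$ circuits that are not slowest. For every $\widetilde E>\mu$, each circuit satisfies $\widetilde E\tau-g_\Gamma(\widetilde E)\ge\mu(\tau-\tau_\Gamma)$. Lemma~\ref{lem:ld} therefore gives
\[
 m_w(s)\ge cM^{-1/2}e^{c\delta\sqrt M}\qquad\text{for }|s-b'|\le1/2 .
\]
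Since $b-b'$ is bounded, the uniform density on this interval works for large $M$. This proves the claim.

\medskip\noindent\textbf{Step 4: Conclusion.}
Let $|x|=n$. Choose any predecessor of the first letter of the geodesic from $o$ to $x$. Cut this geodesic into words of length $M$ and a shorter remainder. Use each word with $R>0$ as one block, with the density from Step~3 and with $B_j-B_{j-1}=b$. Use all other letters as single blocks. Over a word with $R=0$, the increments of $B_j$ add up to $b$ and the means add up to $b'$.

The terms $\phi$ and $\chi$ telescope. Hence $B_N=\tau n+O(1)$ and $\Psi_j=O(1)$, uniformly in $x$. Only finitely many densities occur, and $n/M\le N\le n$. Proposition~\ref{prop:lower} gives $u(t,x)\ge\theta$ for all $t\ge\tau n+\frac3{2E}\log n+C$ when $n$ is large. The finitely many remaining vertices are covered by Lemma~\ref{lem:growth}. This proves (ii).
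\end{proof}

\subsection{Volume and total population}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Take $E=E_0$, so that $h=pE$. Fix a small $\eps>0$. The constant in an exponent $C\eps$ never depends on $\eps$. We extend $\psi$ additively to words.

\medskip\noindent\textbf{Step 1: The upper bound.}
Each word corresponds to boundedly many vertices. By \eqref{eq:gibbs}, at most $Ce^{hb}$ vertices have $B(w)\le b$. Fix a large $A$. The vertices with $B(w)\le t-A\log t$ number at most $Ce^{ht}t^{-Ah}$, which is negligible. Those with $B(w)\ge t+A\log t$ have $u\le e^{E(t-B(w))}<\theta$. If $p<1$, then $E>h$, and their total mass is at most $Ce^{ht}t^{-A(E-h)}$, which is also negligible. Since $\ind_{\{u\ge\theta\}}\le(u/\theta)^p$, and $u\le u^p$ for $p<1$, it remains to bound the sum of $u^p$ over the vertices with $|B(w)-t|\le A\log t$.

The word of such a vertex $x$ has length $n\asymp t$. Write it as $w'vw''$ with $|w'|=|w''|=m=\lfloor\delta t\rfloor$, where $\delta$ is so small that $|v|\ge m$. Apply \eqref{eq:crossing} with $b_k=B_k+A\log t$ for $k\ge1$. The terms with $k\ge1$ sum to at most $Ct^{1-AE}e^{E(t-B_n)}$. On the event in the term $k=0$, for $1\le j<n$,
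\[
 B_j-\sum_{i\le j}\sigma_i\ge-A\log t,\qquad \sum_{i>j}\sigma_i-(B_n-B_j)\ge-2A\log t .
\]
Let $P(w')$ be the probability in \eqref{eq:wall-up} for $w'$ with the sign $+$. Let $\widehat P(w'')$ be that probability for $w''$, read backwards, with the sign $-$. The passage times along $v$ give $t_0$ a conditional density at most $C/\sqrt t$. Hence, for large $t$,
\[
 u(t,x)\le Ce^{E(t-B(w))}\big(t^{1-AE}+t^{-1/2}P(w')\widehat P(w'')\big).
\]
By \eqref{eq:gibbs}, $e^{pE(t-B(w))}\asymp e^{ht}\Pw(w')\Pw(v)\Pw(w'')$. For fixed $w'$ and $w''$, the sum of $\Pw(v)$ over the possible $v$ is $O(\log t)$. By \eqref{eq:wall-up}, the sum of $u^p$ is at most $e^{ht}t^{-p/2-2\gamma+C\eps}$ for large $t$.

\medskip\noindent\textbf{Step 2: Ladders.}
For the lower bound put $m=\lfloor t^{1-2\eps}\rfloor$ and $k=m^{2\eps}$. Along a word, define the \emph{height} $Y_j=y+B_j-S_j$, where $y$ is a starting value. Call a word of length $n$ \emph{flat} if $|\psi(v)|\le\sqrt n$ for each subword $v$. There are $c>0$ and a large power of two $n_0$ such that the following hold for $n\ge n_0$.
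\begin{enumerate}
\item[(F1)] From any letter, the chain and its reversal produce a flat word of length $n$ with probability at least $c$.
\item[(F2)] Along a flat word of length $n$, read in either direction, the height moves from any value $z$ to any $z'$ with $|z'-z|\le6\sqrt n$, while staying above $\min\{z,z'\}-3\sqrt n$, with density at least $c/\sqrt n$.
\end{enumerate}
Here (F1) follows from the invariance principle, and (F2) from Lemma~\ref{lem:walk}(i).

A \emph{short ladder} is a concatenation of flat words, called rungs, whose lengths are the successive powers of two in $[n_0,k)$. We cross it by requiring heights in $[10\sqrt n,11\sqrt n]$ and in $[10\sqrt{2n},11\sqrt{2n}]$ at the two ends of the rung of length $n$. The height stays positive. The last of these windows lies in $[10m^\eps,16m^\eps]$.

A \emph{long ladder} is defined in the same way, with the powers of two in $[m^{1-2\eps}/200,\delta t]$. Here $\delta$ is a small constant independent of $\eps$. We climb it by raising the height by an amount in $[5\sqrt n,6\sqrt n]$ on the rung of length $n$. If the initial height lies in $[m^{1/2-\eps},C\sqrt t]$, then each rung of length $n$ starts above $10\sqrt n$. The height thus stays above $m^\eps$ and ends in $[10\sqrt{\delta t},C\sqrt t]$.

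Both ladders have $O(\eps\log t)$ rungs. By (F1), the ladders that can be attached to a given letter have total probability at least $t^{-C\eps}$. By (F2), each of the crossings just described has probability at least $t^{-C\eps}$.

\medskip\noindent\textbf{Step 3: A family of words.}
Consider words of the form
\begin{equation}\label{eq:word}
 w=(\text{short ladder})\;w'\;(\text{long ladder})\;v\;(\text{long ladder})\;w''\;(\text{short ladder}).
\end{equation}
Here $|w'|=|w''|=m$, and the rung lengths increase towards $v$ on both sides. We require $|v|\asymp t$ and $|\psi|\le\sqrt{\delta t}$ on every subword of $v$. From now on $P(w')$ and $\widehat P(w'')$ denote the probabilities in \eqref{eq:wall-low}, with the signs and reading directions of Step~1. We require $P(w'),\widehat P(w'')\ge t^{-A}$. For large $A$, this restriction does not affect \eqref{eq:wall-low}. Fix one lift of each letter, and start the geodesic $x_0,\dots,x_N$ of $w$ with the lift of its first letter. We claim that
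\begin{equation}\label{eq:arrival}
 u(t',x_N)\ge\theta\qquad\text{for all }t'\ge B(w)+\frac1E\log\frac{\sqrt t}{P(w')\widehat P(w'')}+C\eps\log t .
\end{equation}

Let $N_1$ be the index at the end of $w''$. Apply Lemma~\ref{lem:lower} to the first $N_1$ letters. Take $y=11\sqrt{n_0}$. Put $z_j=0$ along the first ladder and $z_j=m^\eps$ afterwards, and take
\[
 b_j=y+B_j-z_j,\qquad \eta_j=k^{-1}e^{-(E-E')z_{j-1}},\qquad\alpha=c\,k^{-1}e^{-Ey}.
\]
With $Y=y+B_{j-1}-s$, we have $G_{j-1}(s)\le ck^{-1}e^{-EY}\ind_{\{Y\ge z_{j-1}\}}$ and $b_j-s\le Y+C$. Thus \eqref{eq:small} holds for small $c$. The constraints give $S_j\le y+B_j$. Since the ladder has length at most $2k$, it follows that $\sum\eta_j\sigma_j\le C$.

Fix $Y\in[10m^\eps,16m^\eps]$. We bound from below the density of $Y_{N_1}$ at $Y$ on the event $\{Y_j\ge z_j\text{ for all }j\}$. Going forwards from the start, cross the short ladder, impose the event defining $P(w')$, and climb the long ladder. Going backwards from the value $Y$ at $N_1$, impose the event defining $\widehat P(w'')$ and climb the other long ladder. Both paths respect the constraints, and they reach the two ends of $v$ at heights in $[10\sqrt{\delta t},C\sqrt t]$. By Lemma~\ref{lem:walk}(i), they are joined along $v$, above $7\sqrt{\delta t}$, with density at least $c/\sqrt t$. Lemma~\ref{lem:lower} therefore gives
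\[
 u(t_*+y+B_{N_1}-Y,x_{N_1})\ge e^{-E(Y+d)},\qquad e^{-Ed}:=t^{-1/2-C\eps}P(w')\widehat P(w'').
\]
Here $t_*$ is a constant, and $0\le d=O(\log t)$.

Now let $\tilde y\in[11m^\eps,16m^\eps]$ be the upper end of the last window of the short ladder. Put $\tilde t=t_*+y+B_{N_1}+d-\tilde y$. The preceding bound gives $u(\tilde t+s,x_{N_1})\ge e^{E(s-\tilde y)}$ for $s\in[0,1]$. Apply Lemma~\ref{lem:lower} to the last ladder, with $\tilde t,\tilde y$ in place of $t_*,y$, with $z_j=0$, and with the same formulas for $b_j,\eta_j,\alpha$. Descending this ladder to a bounded height has probability at least $t^{-C\eps}$. So $u(\cdot,x_N)\ge t^{-C\eps}$ at some time $B(w)+d+O(1)$. Lemma~\ref{lem:growth} now proves \eqref{eq:arrival}.

\medskip\noindent\textbf{Step 4: Counting.}
Fix all the parts of \eqref{eq:word} except $v$. For small $\delta$, the right side of the time condition in \eqref{eq:arrival} equals $t$ when $B(v)$ takes a certain value $b\in[t/2,t]$.

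Run the chain for $Ct$ steps from the letter preceding $v$. With probability at least $c$, all subwords have $|\psi|\le\sqrt{\delta t}/2$. Stop when $B$ first exceeds $b-C_1$, where $C_1$ is a large constant. Append boundedly many letters to connect to the next ladder. This shows that the allowed words $v$ with $B(v)\in[b-2C_1,b]$ have total probability at least $c$.

Each resulting word $w$ satisfies $u(t,x_N)\ge\theta$ and
\[
 e^{hB(w)}\ge e^{ht}t^{-p/2-C\eps}P(w')^p\widehat P(w'')^p .
\]
The word $w$ determines its seven parts, and each vertex arises from boundedly many words. By \eqref{eq:gibbs}, $e^{-hB(w)}$ is comparable to the product of the probabilities of the seven parts. Summing over $v$ and the ladders, and then using \eqref{eq:wall-low}, we obtain
\[
 V(t)\ge e^{ht}t^{-p/2-C\eps}\,\Ew[P^p]\,\Ew[\widehat P^p]\ge e^{ht}t^{-p/2-2\gamma-C\eps}.
\]
Since $\eps$ is arbitrary and $\sum_xu\ge\theta V$, this proves \eqref{eq:volume} and the assertion for $p<1$.

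\medskip\noindent\textbf{Step 5: The case $p>1$.}
Let $\varphi>0$ be the lifted eigenfunction with eigenvalue $\Lambda$. For $\widetilde E>\mu$, the sum $\sum_x(\widetilde E-L)^{-1}(o,x)\varphi(x)$ equals $\varphi(o)\int_0^\infty e^{(\Lambda-\widetilde E)s}\dd s$. Moreover, $(\widetilde E-L)^{-1}(o,x)\asymp e^{-\ell_w(\widetilde E)}$, where $w$ is the word from $o$ to $x$. Hence $p(\widetilde E)<1$ if and only if $\widetilde E>\Lambda$. Since $p(E_0)>1$, continuity gives $\Lambda>E_0$ and $p(\Lambda)=1$. Lemma~\ref{lem:chain} now gives $h<\Lambda$.

The mass $\mathcal M(t)=\sum_x\varphi(x)u(t,x)$ satisfies
\[
 \Lambda\mathcal M-C\sum_xu^2\le\mathcal M'\le\Lambda\mathcal M .
\]
This gives the upper bound. For the lower bound it suffices, by comparison from time one, to treat $u_0=\alpha\delta_o$ with small $\alpha$. Choose $p'\in(p,2)$ with $p'E<\Lambda$. The function $C\alpha e^{Et}(E-L)^{-1}\delta_o$ is a supersolution of the linearized equation, and so it bounds $u$. Therefore $\sum u^2\le\sum u^{p'}\le C\alpha^{p'}e^{p'Et}$. It follows that $e^{-\Lambda t}\mathcal M(t)\ge c\alpha-C\alpha^{p'}$, which is positive for small $\alpha$.
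\end{proof}

\section{Examples and further questions}

\subsection{All three delays on the $3$-regular tree}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\HH$ have two \emph{hubs}, three \emph{links} and a triangle. Join each link to both hubs and to its own vertex of the triangle. This graph is $3$-regular. Take a small constant conductance $D$, and put $\Theta=\log(1/D)$. For a parameter $k\in[1/10,10]$, set
\[
 a=1\text{ at the hubs},\qquad a=\tfrac12\text{ at the links},\qquad a=1-k\Theta^{-1/2}\text{ on the triangle}.
\]
Then $1-3D\le\mu\le1$. Write $E=1+\zeta/\Theta$ with $\zeta\in[10^{-3},10^3]$. All limits below are as $D\to0$, uniformly in $k$ and $\zeta$. Since $\|\Delta\|\le6D$, the Neumann series gives, for a letter $e$ ending at $y$,
\[
 \ell_e(E)=\Theta+\log(E-a_y)+o(1),\qquad \ell_e'(E)=\frac{1+o(1)}{E-a_y}.
\]
By symmetry, all circuits using only hubs and links have the same function $g_\Gamma=g_1$. All circuits in the triangle have the same function $g_\Gamma=g_2$. We find
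\[
 g_1=\Theta-\tfrac12\log\Theta+\tfrac12\log\tfrac\zeta2+o(1),\qquad
 g_2=\Theta-\tfrac12\log\Theta+\log k+o(1),
\]
and $Eg_1'/g_1\to1/(2\zeta)$, while $Eg_2'/g_2\to0$.

Every other circuit visits links more often than hubs. Circuits have bounded length, so such a circuit has $g_\Gamma\ge\Theta-(\frac12-c)\log\Theta-C$. Hence $g=\min\{g_1,g_2\}$ in our range of $E$. The two graphs cross exactly once, at a point $E(k)$ that depends continuously on $k$ and has $\zeta=2k^2+o(1)$. We have $g=g_1$ to its left and $g=g_2$ to its right. At the crossing,
\[
 \frac{Eg'(E-)}{g(E)}\to\frac1{4k^2},\qquad\frac{Eg'(E+)}{g(E)}\to0 .
\]
By concavity, $E_+$ is characterized by $g'(E+)\le g(E)/E\le g'(E-)$.

Fix a small $D$. For $k=1/10$, both inequalities are strict at the crossing, so $\kappa_+=1/2$. By the intermediate value theorem, some $k$ has $g'(E-)=g(E)/E$ at the crossing, and then $\kappa_+=1$. For $k=10$, the equation $Eg_1'=g_1$ has a solution near $\zeta=1/2$, to the left of the crossing. In this case $\kappa_+=3/2$.

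It remains to prove openness. In general $\tau_\Gamma\ge\tau_+$, with equality exactly when $\Gamma$ is tight and $g'_\Gamma(E_+)=\tau_+$. Therefore $\tau_+<\min_\Gamma\tau_\Gamma$ implies $\kappa_+=1/2$. This strict inequality holds for $k=1/10$. Both sides depend continuously on the conductances and growth rates, so it persists in a neighbourhood.
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower} show that, along a ray repeating a circuit $\Gamma$, the front reaches distance $n$ at time $\tau_\Gamma n+\frac3{2E_\Gamma}\log n+O(1)$. In the open set just constructed, the outer radius therefore grows strictly faster than the front along every such ray.

\subsection{Dependence on the growth rates}\label{sec:generic}

Adding $\alpha$ to all the rates $a_v$ replaces $g_\Gamma(E)$ by $g_\Gamma(E-\alpha)$. Each $\tau_\Gamma$ is an analytic function of $\alpha>-\mu$, with derivative $-\tau_\Gamma/E_\Gamma$. If two slowest circuits have different values of $E_\Gamma$, then $\alpha$ is a simple zero of the difference of their functions $\tau_\Gamma$. Hence the hypothesis of Theorem~\ref{thm:inner}(ii) fails only on a locally finite set of $\alpha$.

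When $\beta=0$, we have $\gamma=p/2$, and the polynomial factor in \eqref{eq:volume} is $t^{-3p/2}$. In a homogeneous medium this agrees with the volume of a ball with Bramson's delay. We also have $\gamma(1,\beta)=1/2$ for every $\beta$. Definition \eqref{eq:gamma} makes sense for $p=2$ as well. There the exit time of planar Brownian motion from a wedge \cite{Spitzer} gives
\[
 \gamma(2,\beta)=\frac{\pi}{2\arccos\big(-\beta^2/(1+\beta^2)\big)} .
\]
So $\gamma$ is not a function of $p$ alone. We do not know a closed formula for general $p$.

\subsection{Further questions}

For the exceptional media excluded from Theorem~\ref{thm:inner}(ii), we have determined only the inner speed. Is the delay in the arrival time then the sum of $\frac3{2E}\log n$ over the distinct values $E=E_\Gamma$ of the slowest circuits? Can the factor $t^{o(1)}$ in \eqref{eq:volume} be replaced by one bounded above and below, and what is the polynomial correction to the total population when $p=1$?

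On a general hyperbolic group, the Green function is multiplicative along geodesics only up to constants, and the optimization over directions no longer reduces to finitely many circuits. Does \eqref{eq:volume} remain true there, and can the outer radius have delays other than those in \eqref{eq:kappa}?

\end{document}
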